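\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{The Logarithmic Factor in the Online Erd\H{o}s--Szekeres Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online version of the Erd\H{o}s--Szekeres Theorem, Builder draws edges on an ordered vertex set, Painter immediately colors each one red or blue, and Builder wants a monochromatic monotone path with $n$ edges. Binary search wins in $O(n^2\log n)$ turns. We prove that $O(n^2(\log n)^{1-c})$ turns suffice, where $c>0$ is an absolute constant.

In contrast, we prove that the game lasts $\Theta(n^2\log n)$ turns when it is played on the minimum number $n^2+1$ of vertices, and $\Theta(n^t\log n)$ turns in the analogous game with $t$ colors. Thus the two versions of the two-color game have different orders of magnitude, which answers a question of Balogh, Clemen, Heath, and Lavrov. The same argument shows that finding a monotone subsequence of length $\lceil\sqrt N\rceil$ among $N$ numbers takes $\Theta(N\log N)$ comparisons.
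\end{abstract}

\section{Introduction}

Among any $n^2+1$ distinct real numbers written in a row, some $n+1$ form a monotone subsequence. This is the Erd\H{o}s--Szekeres Theorem~\cite{ESz}. Seidenberg's proof~\cite{Se}, combined with binary search, finds such a subsequence with $O(n^2\log n)$ comparisons. We ask whether the logarithm is needed, and we show that the answer depends on how many numbers are available.

The natural setting for this question is a game on ordered graphs. All our vertex sets are linearly ordered, and $P_n$ stands for a path with $n$ edges whose vertices appear in increasing order. In the online Ramsey game of Beck~\cite{B} and of Kurek and Ruci\'nski~\cite{KR}, a turn consists of Builder drawing an edge and Painter giving it one of $t$ colors. Let $r_o(P_n;t)$ be the number of turns Builder needs to force a monochromatic $P_n$ on the vertex set $\mathbb N$, and let $r_o^N(P_n;t)$ be the number needed on $N$ vertices. Builder can win only if $N>n^t$, and we write $r_o^*(P_n;t)$ for the case $N=n^t+1$. For two colors we also write $r_o(P_n,P_n)$, and so on. Logarithms are in base~$2$.

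P\'erez-Gim\'enez, Pra\l{}at, and West~\cite{PPW} showed that $n^{t-1}/(3\sqrt t)\le r_o(P_n;t)\le tn^{t+1}$. For two colors, Balogh, Clemen, Heath, and Lavrov improved both bounds.

\begin{theorem}[\cite{BCHL}]\label{thm:bchl}
$\log (n+1)!\le r_o(P_n,P_n)\le r_o^*(P_n,P_n)\le n^2(\lfloor\log n\rfloor+1)$.
\end{theorem}

They asked which of these bounds is nearer the truth, how many comparisons the original problem about sequences requires, and whether $r_o$, $r_o^*$, and the number of comparisons always coincide. These problems are discussed again in~\cite{CHL,HKMSW}.

Two earlier results are relevant. Boyer, Nelsen, Nelsen, Pfender, Reiland, and Solava~\cite{BNNPRS} studied a game in which one player names the $x$-coordinate of a point and the other answers with its $y$-coordinate. For $m\ge k\ge4$, they proved that it takes at least $\lfloor k/2\rfloor(m-k+5)-3$ points to force an increasing run of $m$ points or a decreasing run of $k$ points. Painter can follow their strategy and color each edge by comparing $y$-coordinates. An edge introduces at most two vertices, so taking $m=n+1$ and $k=\lfloor n/2\rfloor$ gives $r_o(P_n,P_n)=\Omega(n^2)$. What remains in question is therefore the logarithmic factor. Fox, Pach, Sudakov, and Suk showed that this factor is necessary if Builder may never go back to an earlier vertex.

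\begin{theorem}[\cite{FPSS}]\label{thm:fpss}
Suppose that vertices are added from left to right and that every edge must contain the newest vertex. For each fixed $t\ge2$, this game lasts $\Theta(n^t\log n)$ turns, and Builder can win in $O(n^t\log n)$ turns using only $n^t+1$ vertices. For $t=2$, the game lasts $(1+o(1))n^2\log n$ turns.
\end{theorem}

To our knowledge, no bound of the form $o(n^2\log n)$ was known for $r_o(P_n,P_n)$. Our first result saves a power of the logarithm.

\begin{theorem}\label{thm:upper}
There is an absolute constant $c>0$ such that
\[
r_o(P_n,P_n)=O\bigl(n^2(\log n)^{1-c}\bigr).
\]
More precisely, for all integers $K\ge1$, $n\ge4$, and $N>Kn^2$,
\[
r_o^N(P_n,P_n)=O\bigl(n^2(K^{-2c}\log n+K\log\log n)\bigr),
\]
where the implied constant is absolute.
\end{theorem}

Our second result shows that the saving is impossible without spare vertices, even though Builder may draw edges in any order.

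\begin{theorem}\label{thm:lower}
Fix $t\ge2$. If $n^t<N\le n^t+n^{t-1/2}$, then $r_o^N(P_n;t)=\Theta(n^t\log n)$. In particular, $r_o^*(P_n;t)=\Theta(n^t\log n)$.
\end{theorem}

Hence the upper bound in Theorem~\ref{thm:bchl} has the correct order for $r_o^*$ but not for $r_o$, and
\[
\frac{r_o^*(P_n,P_n)}{r_o(P_n,P_n)}=\Omega\bigl((\log n)^c\bigr).
\]
So the quantities compared in~\cite{BCHL} do not coincide.

Any strategy for Builder is also an algorithm for sequences: color an edge red if the later number is larger, and blue otherwise. By Theorem~\ref{thm:upper}, a monotone subsequence of length $n+1$ can be found with $O(n^2(\log n)^{1-c})$ comparisons in a long enough sequence. For short sequences, we determine the order of the number of comparisons.

\begin{theorem}\label{thm:comparisons}
Let $n^2<N\le n^2+n^{3/2}$. The worst-case number of comparisons needed by a deterministic algorithm to find a monotone subsequence of length $n+1$ in a sequence of $N$ distinct numbers is $\Theta(n^2\log n)$. In particular, finding one of length $\lceil\sqrt N\rceil$ takes $\Theta(N\log N)$ comparisons.
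\end{theorem}

Fredman~\cite{F} proved a lower bound of the same order for computing the length of a longest increasing subsequence. Our task is easier, since the algorithm may choose the direction and stop at the first witness it sees.

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:builder}, starting with a short argument that already gives $o(n^2\log n)$. Section~\ref{sec:painter} describes one strategy for Painter that proves both Theorem~\ref{thm:lower} and Theorem~\ref{thm:comparisons}.

\section{A Faster Strategy for Builder}\label{sec:builder}

In this section there are two colors and $n\ge4$ is fixed. Intervals consist of integers unless we say otherwise, and pairs of integers are compared coordinatewise.

\subsection{Splitters}

Our strategy is built from the following kind of subroutine.

\begin{defi}
An \emph{$(a,b)$-splitter} is a strategy for Builder that receives vertices one at a time, from left to right. On receiving $v$, it may draw edges among the vertices received so far. Then it either \emph{keeps} $v$, \emph{releases $v$ as red}, or \emph{releases $v$ as blue}. To be released as red, $v$ must be the last vertex of a red $P_a$ on received vertices; to be released as blue, it must be the last vertex of a blue $P_b$ on received vertices.

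The splitter has \emph{parameters} $(K,T)$ if, against every Painter, it keeps at most $Kab$ vertices and draws at most $2M+Tab$ edges on its first $M$ vertices, for every $M$. For an integer $K\ge1$, the pair $(K,T)$ is \emph{achievable} if such splitters exist for all $1\le a,b\le n$.
\end{defi}

An $(n,n)$-splitter must release one of its first $Kn^2+1$ vertices. Thus, if $(K,T)$ is achievable and $N>Kn^2$, then
\begin{equation}\label{eq:win}
r_o^N(P_n,P_n)\le 2(Kn^2+1)+Tn^2.
\end{equation}

All our $(a,b)$-splitters use the same bookkeeping. Let $R=[0,a)\times[0,b)$. A vertex has \emph{label} $(x,y)$ if it ends a red $P_x$ and a blue $P_y$ on received vertices. A vertex has many labels: any point below a label is a label, and so is the coordinatewise maximum of two labels. If a vertex $u<v$ has label $(x,y)$, then drawing $uv$ gives $v$ the label $(x+1,0)$ if the edge is red, and $(0,y+1)$ if it is blue. We call this \emph{testing $v$ against $(x,y)$}.

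From time to time Builder \emph{records} a label. A point with nonnegative coordinates is \emph{reached} if it is at most some recorded label, so a new vertex can be tested against any reached point. Let $h(x)$ be the number of reached points in column $x$, and let $w(y)$ be the number in row $y$. Then $(x,y)$ is reached if and only if $y<h(x)$, and also if and only if $x<w(y)$. Put
\[
y^*=h(a-1),\qquad x^*=w(b-1).
\]
None of these quantities ever decreases.

Each new vertex $v$ first takes an \emph{entrance test} of at most two edges. If $y^*>0$, Builder tests $v$ against $(a-1,y^*-1)$. If the edge is red, $v$ is released as red. If it is blue, $v$ has label $(0,y^*)$, and $v$ is released as blue when $y^*\ge b$. If $v$ has not been released and $x^*>0$, Builder tests $v$ against $(x^*-1,b-1)$, and releases it as blue if the edge is blue.

Every vertex that is not released by the entrance test will be kept. For such a vertex $y^*<b$, and hence $x^*<a$, so it has the label $(x^*,y^*)\in R$. We improve this label by the binary search used in~\cite{BCHL,FPSS}.

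\begin{lemma}\label{lemma:locate}
Let $v$ be a vertex that the entrance test has not released, and let $\Pi$ be a set of reached points. Suppose that $\Pi\cap([0,a-1)\times[0,b-1))$ has $q$ maximal elements. With at most $\lceil\log(q+1)\rceil$ further edges, Builder can give $v$ a label $z\in R$ such that $z\ge(x^*,y^*)$ and $z\not\le p$ for every $p\in\Pi$.
\end{lemma}

\begin{proof}
List the maximal elements as $(x_1,y_1),\dots,(x_q,y_q)$, with $x_i$ increasing and $y_i$ decreasing. By binary search, Builder finds $i\in\{0,\dots,q\}$ such that the test against the $i$th point is red (or $i=0$) and the test against the $(i+1)$st is blue (or $i=q$). With the convention $x_0=y_{q+1}=-1$, the vertex $v$ has label $(x_i+1,y_{i+1}+1)$. This point lies in $R$ and is not below any of the listed points.

Let $z$ be the maximum of this label and $(x^*,y^*)$. A reached point $(x,y)$ with $x\ge a-1$ has $y<y^*$, and one with $y\ge b-1$ has $x<x^*$. So $z$ is not below the remaining points of $\Pi$ either.
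\end{proof}

\begin{lemma}\label{lemma:exact}
For all $a,b\ge1$, there is an $(a,b)$-splitter with parameters $(1,\lceil\log\min\{a,b\}\rceil)$. In particular, $(1,\lceil\log n\rceil)$ is achievable.
\end{lemma}

\begin{proof}
For each kept vertex, apply Lemma~\ref{lemma:locate} with $\Pi$ the set of all reached points, and record $z$. Here $q\le\min\{a,b\}-1$. Each kept vertex causes a new point of $R$ to be reached, so at most $ab$ vertices are kept.
\end{proof}

\subsection{A first improvement}

Only kept vertices are expensive. Builder can exploit this by running several small splitters in series and following the larger of the two released classes each time.

\begin{lemma}\label{lemma:scout}
Suppose that $(K,T)$ is achievable. Let $d\ge1$ and $1\le A,B\le dn$ be integers, and put $Q=4^dK$. On any set of $QAB$ vertices, Builder can force a red $P_A$ or a blue $P_B$ with at most $(8T/d+4Q)AB$ edges.
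\end{lemma}

\begin{proof}
If $\min\{A,B\}<d$, give $AB+1$ vertices to the $(A,B)$-splitter of Lemma~\ref{lemma:exact}. It releases one of them, and it draws at most $(4+d)AB\le4QAB$ edges.

Otherwise let $a=\lceil A/d\rceil$ and $b=\lceil B/d\rceil$. Then $a,b\le n$, and $ab$ is at most both $AB$ and $4AB/d^2$. We construct sets $S_0\supseteq S_1\supseteq\dots\supseteq S_{2d-1}$ with $|S_i|=(2^{2d-i}-1)Kab$, starting from any set $S_0$ of the right size. Give $S_i$ to a fresh $(a,b)$-splitter. It releases at least $|S_i|-Kab$ vertices, and at least half of them have the same color. Choose $S_{i+1}$ among these.

Suppose that red was chosen in $j$ of the first $i$ rounds. By concatenating paths, we see that every vertex of $S_i$ ends a red $P_{ja}$, and similarly for blue. One color is chosen in at least $d$ of the $2d-1$ rounds, and $S_{2d-1}$ is nonempty, so we obtain the required path. The number of edges is at most
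\[
2\sum_i|S_i|+2dTab\le 4QAB+8TAB/d. \qedhere
\]
\end{proof}

We call the procedure of Lemma~\ref{lemma:scout} a \emph{scout} with \emph{target} $(A,B)$. For large $n$, take $A=B=n$, $d=\lfloor\frac14\log\log n\rfloor$, and the splitters of Lemma~\ref{lemma:exact}. This already gives
\[
r_o(P_n,P_n)=O\Bigl(\frac{n^2\log n}{\log\log n}\Bigr).
\]

\subsection{Proof of Theorem~\ref{thm:upper}}

We would like to iterate Lemma~\ref{lemma:scout}. However, a scout produces a single path, while a splitter must produce a path ending at nearly every vertex. The next lemma bridges this difference.

\begin{lemma}\label{lemma:halving}
There are absolute constants $C,\beta$, with $C\ge2$ an integer, such that if $(K,T)$ is achievable, then so is $\bigl(CK,\ T/2+\beta CK\log\log n\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lemma:exact}, Lemma~\ref{lemma:halving}, and induction on $j$, the pair
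\[
\bigl(C^j,\ 2^{-j}\lceil\log n\rceil+2\beta C^j\log\log n\bigr)
\]
is achievable for every $j\ge0$. Let $c=1/(2\log C)$. Given $K$, take the largest $j$ with $C^j\le K$, so that $2^{-j}\le2K^{-2c}$. Now~\eqref{eq:win} gives the second statement of the theorem. The first follows by taking $K=\lceil\sqrt{\log n}\,\rceil$, since $c<1/2$ for the value of $C$ chosen below.
\end{proof}

To prove Lemma~\ref{lemma:halving}, Builder covers the boundary of the reached region with rectangles called cells. An old splitter is allowed to work in a cell only after a scout has been sent from it. The scout reaches a region much larger than the cell, and this will imply that the old splitters handle only a small fraction of $R$.

\begin{proof}[Proof of Lemma~\ref{lemma:halving}]
Set
\[
D=384,\qquad d=1152D^2,\qquad C=37D^24^d,\qquad Q=4^dK.
\]
Fix $a,b\le n$. We describe what the new $(a,b)$-splitter does with the vertices that its entrance test does not release. A \emph{moment} is a state of the splitter just before it receives a vertex.

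\textbf{Bands.} A dyadic interval is one of the form $[i2^j,(i+1)2^j)$. At a given moment, a \emph{row band} is a dyadic interval $J$ with $\min J<b$ that is maximal subject to $\min J-y^*\ge|J|$. The row bands are disjoint and cover the integers strictly between $y^*$ and $b$. By maximality, each one satisfies
\begin{equation}\label{eq:band}
|J|\le\min J-y^*<3|J|,
\end{equation}
so there are at most two of each length.

As $y^*$ grows, a given dyadic interval $J$ is a row band during a set of consecutive moments. At these moments we call $J$ \emph{alive}, and we say that it is \emph{born} at the first of them. The \emph{origin} $o_J$ is the value of $w(\max J)$ when $J$ is born. We have $o_J<a$, because $\max J\ge y^*$. The band is \emph{thin} if $|J|\le b/D$, and \emph{thick} otherwise.

\emph{Column bands} and their origins are defined symmetrically, using $x^*$, $a$, and $h$ in place of $y^*$, $b$, and $w$.

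\textbf{Cells.} The \emph{ordinary cells} of a thin row band $J$ are the rectangles $I\times J$ with
\[
I=[\,o_J-1+2^i,\ o_J-1+2^{i+1}),\qquad i\ge0,\qquad \min I<a.
\]
They cover $[o_J,a)\times J$. Note that $|I|\le a$ and $|J|\le b$, and that the interval from $o_J$ to $\min I$ inclusive has exactly $|I|$ elements. Thin column bands have ordinary cells defined symmetrically, and cells of different bands are regarded as different. A \emph{central cell} is the product of a thick column band and a thick row band. A cell is \emph{current} while the band or bands defining it are alive. There are $O(\log^2n)$ current cells at any moment.

\textbf{Assigning a vertex to a cell.} Let $\Pi$ consist of the following points, whenever they exist: the highest reached point in column $x^*$, the rightmost reached point in row $y^*$, and, for each current cell $I\times J$, the highest reached point in column $\max I$ and the rightmost reached point in row $\max J$. Builder applies Lemma~\ref{lemma:locate} to the new vertex $v$ and obtains a label $z=(x,y)\in R$ with $O(\log\log n)$ edges.

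If $z$ is not reached, Builder records it and does nothing more with $v$. Suppose that $z$ is reached. The choice of $\Pi$ then forces $x>x^*$ and $y>y^*$, so $x$ lies in a column band and $y$ lies in a row band $J$. If $J$ is thin, then $x\ge w(\max J)\ge o_J$, again by the choice of $\Pi$. In this case $v$ is assigned to the cell of $J$ containing $z$. If $J$ is thick and the column band is thin, $v$ is assigned in the same way to a cell of the column band. If both bands are thick, $v$ is assigned to their product.

In every case, the cell $I\times J$ to which $v$ is assigned contains $z$, and
\begin{equation}\label{eq:trapped}
h(\max I)\le y,\qquad w(\max J)\le x.
\end{equation}

\textbf{The work of a cell.} Each cell $I\times J$ has a target $(A,B)$, namely $(D|I|,D|J|)$ if the cell is ordinary and $(a,b)$ if it is central. The first $QAB$ vertices assigned to the cell are stored. When the last of them arrives, Builder runs a scout with this target on the stored vertices. All of them have label $(\min I,\min J)$, so the scout yields one of the labels
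\[
(\min I+A,\ \min J)\qquad\text{or}\qquad(\min I,\ \min J+B),
\]
which Builder records. For a central cell, this makes $y^*>\min J$ or $x^*>\min I$, so the cell is never current again.

An ordinary cell may receive further vertices. These are passed to an $(|I|,|J|)$-splitter with parameters $(K,T)$ that belongs to this cell. If that splitter releases $v$ as red, then $v$ has label $(\max I+1,y)$, and Builder records it. By~\eqref{eq:trapped} and the inequality $h(a-1)\le y$, the point $(\min\{\max I,a-1\},y)$ of $R$ is then reached for the first time. A vertex released as blue is treated symmetrically. In either case the new splitter still keeps $v$.

This completes the description. Call an ordinary cell \emph{touched} if some vertex is assigned to it, and \emph{opened} if some vertex is passed to its splitter. The analysis rests on the following claim, which we prove in the next subsection.

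\begin{claim}\label{claim:area}
The touched cells have total area at most $32ab$, and the opened cells have total area at most $96ab/D=ab/4$.
\end{claim}

Fewer than $b/\sigma$ dyadic intervals of length $\sigma$ can ever be row bands. Summing over powers of two $\sigma>b/D$, we see that there are fewer than $2D$ thick row bands in total, and the same holds for column bands. So there are fewer than $4D^2$ central cells. By Claim~\ref{claim:area}, the sum of $AB$ over all cells that receive a vertex is at most $36D^2ab$.

Each kept vertex is stored, or is kept by the splitter of a cell, or causes a new point of $R$ to be reached. The number of kept vertices is therefore at most
\[
36D^2Qab+Kab/4+ab\le CKab.
\]
It remains to count edges. The entrance tests use at most two per received vertex. The applications of Lemma~\ref{lemma:locate} use $O(CKab\log\log n)$. The splitters of the cells use at most $2CKab+Tab/4$, by Claim~\ref{claim:area}. The scouts use at most
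\[
36D^2ab\,(8T/d+4Q)\le Tab/4+4CKab.
\]
Adding these bounds proves the lemma.
\end{proof}

\subsection{Proofs of technical claims}

Let $J$ be a thin row band, and let $o_J\le x<a$. By the definition of the origin, $h(x)\le\max J$ when $J$ is born. We say that $J$ \emph{meets} column $x$ if $h(x)>\min J$ at some moment when $J$ is alive. We say that $J$ \emph{lifts} column $x$ if $h(x)>\min J+D|J|$ at some such moment.

\begin{lemma}\label{lemma:column}
For each column $x$,
\[
\sum_{J\text{ meets }x}|J|\le8b\qquad\text{and}\qquad\sum_{J\text{ lifts }x}|J|\le\frac{16b}{D}.
\]
\end{lemma}

\begin{proof}
To each band $J$ of length $\sigma$ that meets $x$, assign the real interval
\[
U_J=\bigl[\min J-\tfrac34\sigma,\ \min J-\tfrac14\sigma\bigr)\subseteq[0,b).
\]
Bands of equal length get disjoint intervals. Suppose that $u\in U_J\cap U_{J'}$, where $J'$ has length $\sigma'\le\sigma/16$. Then
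\[
\max J'<u+\tfrac74\sigma'<\min J.
\]
Thus $h(x)<\min J$ when $J'$ is born, so $J'$ is born before some moment at which $J$ is alive. By~\eqref{eq:band} for $J$, we have $y^*\le\min J-\sigma$ at the birth of $J'$. But by~\eqref{eq:band} for $J'$, at that time
\[
y^*>\min J'-3\sigma'>u-3\sigma'>\min J-\sigma,
\]
a contradiction. Hence each real number lies in at most four of the intervals $U_J$. Since $U_J$ has length $|J|/2$, the first inequality follows.

To each band $J$ of length $\sigma$ that lifts $x$, assign the real interval
\[
V_J=\bigl[\min J+D\sigma/2,\ \min J+D\sigma\bigr).
\]
This lies in $[0,2b)$ because $J$ is thin. If $u\in V_J$, then $h(x)<u$ when $J$ is born, and $h(x)>u$ at a later moment when $J$ is still alive. So $J$ is alive at the first moment when $h(x)>u$, and this moment does not depend on $J$. At that moment~\eqref{eq:band} gives
\[
(D/2+1)\sigma\le u-y^*<(D+3)\sigma.
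\]
This leaves at most two possible lengths $\sigma$, and hence at most four bands. Since $V_J$ has length $D|J|/2$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:area}]
By symmetry, it is enough to prove half of each bound for the cells of row bands. Let $m_J$ and $\ell_J$ be the numbers of columns that $J$ meets and lifts, respectively. Summing Lemma~\ref{lemma:column} over the $a$ columns gives
\[
\sum_Jm_J|J|\le8ab,\qquad\sum_J\ell_J|J|\le16ab/D.
\]

If $I\times J$ is touched, then it contains a reached point at a moment when $J$ is alive. So $J$ meets all the columns from $o_J$ to $\min I$, and $|I|\le m_J$. The cells of $J$ have distinct powers of two as their widths. The touched cells therefore have total area at most $\sum_J2m_J|J|\le16ab$.

If $I\times J$ is opened, then $J$ is alive at some moment after the label found by the scout has been recorded. Suppose first that the scout found a red path. At that moment, every column $x$ from $o_J$ to $\min I+D|I|$ has $h(x)>\min J$. Since $h(a-1)=y^*<\min J$, all these columns lie in $[0,a)$. So $J$ meets them, and $D|I|\le m_J$. If the scout found a blue path, then $J$ lifts all the columns from $o_J$ to $\min I$, so $|I|\le\ell_J$. The opened cells therefore have total area at most
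\[
\sum_J2\Bigl(\frac{m_J}{D}+\ell_J\Bigr)|J|\le\frac{48ab}{D}. \qedhere
\]
\end{proof}

\section{The Game on Few Vertices}\label{sec:painter}

The upper bounds in Theorems~\ref{thm:lower} and~\ref{thm:comparisons} follow from Theorem~\ref{thm:fpss}, so we only need a strategy for Painter.

In the usual extremal coloring, the vertices are the points of a grid, and an edge of color $c$ increases the $c$th coordinate. Painter will use a slightly smaller grid and make up the difference by putting surplus vertices into many small bags. A surplus vertex must share its point with another vertex, which lengthens paths in one color. However, this happens only after Builder has identified most of the vertices in the bag. Painter makes each identification cost $\Omega(\log n)$ turns, and spreads out the shared points so that they are harmless until $\Omega(n^t)$ vertices have been identified.

\subsection{The board}

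Fix $t\ge2$, let $\eta>0$ be small in terms of $t$, and let $n$ be large. Put
\[
s=\lfloor\eta\sqrt n\rfloor,\qquad m=n-(t+1)s,\qquad\gamma=t+2,\qquad\beta_c=(2\gamma t)^{t-c}\quad(1\le c<t).
\]
Let $k$ be the largest power of two with $ks\sum_{c<t}(1+\beta_c)\le m/2$. Then $k\ge\rho n/s$ for a constant $\rho>0$ that depends only on $t$.

A \emph{point} is an element $\mathbf x$ of $\{0,\dots,m-1\}^t$. Its \emph{tube} is $\mathbf i=(i_1,\dots,i_{t-1})$, where $i_c=\lfloor x_c/s\rfloor$. Its \emph{slab} is $i_1$, and its \emph{time} is
\[
\tau(\mathbf x)=\sum_{c=1}^tx_c+s\sum_{c=1}^{t-1}\beta_ci_c.
\]
For $t=2$, tubes and slabs are the same thing, and the reader may wish to keep this case in mind.

For each tube with all $i_c<k$ and each integer $\tau$ with $m/2\le\tau<m$, the points with this tube and time form a \emph{bag}. By the choice of $k$, every choice of $x_1,\dots,x_{t-1}$ in the tube extends to exactly one point of the bag. So each bag has $s^{t-1}$ points.

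There are two kinds of vertices. Each point outside the bags carries one \emph{fixed} vertex, which has the time of that point. Each bag will have room for $q=s^{t-1}+s^{t-2}$ vertices. For every $k$ bags that agree in $\tau,i_2,\dots,i_{t-1}$, we create a \emph{group} of $kq$ \emph{hidden} vertices of time $\tau$, which Painter will distribute among these bags during the game. We order all vertices by time, breaking ties arbitrarily. If $\eta$ is small enough, their number is
\[
m^t+k^{t-1}s^{t-2}\lfloor m/2\rfloor\ \ge\ n^t+\Bigl(\frac{\rho^{t-1}}{3\eta}-t(t+1)\eta\Bigr)n^{t-1/2}\ \ge\ n^t+n^{t-1/2}.
\]
Deleting vertices only helps Painter, so it suffices to play on this board.

\subsection{Painter's strategy}

\textbf{Choosing slabs.} Painter uses a version of the tree adversary for sorting (see~\cite{AK}). Take a complete binary tree whose leaves are the slabs $0,\dots,k-1$ in order, and regard the other slabs as isolated leaves to its right. Fixed vertices sit at their slabs. Hidden vertices start at the root and only move down. A node with $\ell$ leaves below it is \emph{full} for a group if $\ell q$ vertices of that group are at or below it.

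Suppose that Builder draws $uv$. If one endpoint sits at a proper ancestor of the node of the other, Painter moves it to the child that does not lead to the other. If both sit at the same internal node, Painter moves them to different children. These moves are \emph{free}. Then, as long as some hidden vertex sits at a node with a child that is full for its group, Painter moves it to the other child. These moves are \emph{forced}.

At the start of each turn, no hidden vertex sits directly above a child that is full for its group. It follows that no node ever holds more vertices of a group than it takes to fill it. After the moves, either $u$ and $v$ sit at the same leaf, or neither of their nodes is below the other. In the second case their slabs will be different, and the order of these slabs is already decided.

\begin{lemma}\label{lemma:tree}
After $E$ turns, at most $4E/\log k$ hidden vertices have reached leaves.
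\end{lemma}

\begin{proof}
There are at most $2E$ free moves. Fix a group and an internal node. The first child to become full is filled entirely by free moves, and all forced moves out of the node go to the other child. So there are no more forced moves than free ones. A vertex needs $\log k$ moves to reach a leaf.
\end{proof}

\textbf{Choosing points.} When a hidden vertex reaches a leaf, its bag is determined, and Painter \emph{places} it at a point of that bag. Fixed vertices count as placed from the start. The first $s^{t-1}$ vertices to enter a bag get distinct points. If one more enters, the bag \emph{overflows}. Painter then gives the bag a color and a \emph{slice}, which is a set of $s^{t-2}$ of its points obtained by fixing one of $x_1,\dots,x_{t-1}$. This vertex and all later ones in the bag get distinct points of the slice. Thus at most two vertices are placed at any point.

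To choose the color and the slice, Painter keeps track of the prefixes $(i_1,\dots,i_c)$ of tubes, for $0\le c\le t-1$. A tube is \emph{saturated} once $s^2$ of its bags have color $t$. A shorter prefix is \emph{saturated} once $s$ of its extensions by one term are saturated. Suppose that a bag in tube $\mathbf i$ overflows while the empty prefix is not saturated.
\begin{itemize}
\item If some prefix of $\mathbf i$ (possibly $\mathbf i$ itself) is saturated, let $c$ be the length of the shortest one. The bag gets color $c$ and the slice $x_c=si_c$.
\item Otherwise, the bag gets color $t$ and a slice $x_1=si_1+p$ with $0\le p<s$. Among the bags of this tube that already have color $t$, listed by time, Painter looks at the nearest $\lceil s/2\rceil-1$ on each side and chooses a value of $p$ that none of them uses.
\end{itemize}
The rule for choosing $p$ is taken from~\cite{BNNPRS}. Bags of color $t$ are only ever added to the list, so two of them with the same $p$ always stay at least $\lceil s/2\rceil$ positions apart in it.

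No further bag gets color $t$ below a saturated prefix. Hence every tube has at most $s^2$ bags of color $t$, and every prefix has at most $s$ saturated extensions by one term. Saturating the empty prefix takes at least $s^{t-1}\cdot s^2$ overflows, and so more than $s^{2t}$ placed hidden vertices. By Lemma~\ref{lemma:tree}, this does not happen during the first
\begin{equation}\label{eq:budget}
E_0=\bigl\lfloor\tfrac14s^{2t}\log k\bigr\rfloor=\Omega(n^t\log n)
\end{equation}
turns.

\textbf{Choosing colors.} Let $u<v$ have points $\mathbf x,\mathbf x'$ and tubes $\mathbf i,\mathbf i'$. If $\mathbf i\ne\mathbf i'$, let $e$ be the first index at which they differ. The color of $uv$ is given by the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item If $\mathbf i\ne\mathbf i'$ and $i_e<i'_e$, the color is $e$.
\item If $\mathbf i\ne\mathbf i'$ and $i_e>i'_e$, the color is the least $c$ with $e<c<t$ and $i'_c\ge i_c+\gamma$, or $t$ if there is no such $c$. We call $uv$ a \emph{jump}.
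\item If $\mathbf i=\mathbf i'$ and $\mathbf x\ne\mathbf x'$, the color is the least $c$ with $x_c<x'_c$. Such a $c$ exists because $\tau(\mathbf x)\le\tau(\mathbf x')$.
\item If $\mathbf x=\mathbf x'$, the color is that of the bag containing this point. We call $uv$ a \emph{twin edge}.
\end{enumerate}
When the slabs of $u$ and $v$ differ, the color depends only on which slab is larger and on the tube coordinates $2,\dots,t-1$, which are known from the start. So Painter can apply these rules to every edge that Builder draws, even if its endpoints have not been placed.

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:comparisons}}

Stop the game after at most $E_0$ turns. Give each unplaced vertex an arbitrary slab below its node and an arbitrary point in the corresponding bag; we continue to call these vertices unplaced. Let $G^+$ be the graph joining all pairs in different slabs and all pairs of placed vertices, colored by (R1)--(R4). It contains every edge drawn by Builder, with the color Painter gave it.

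\begin{lemma}\label{lemma:nopath}
The graph $G^+$ contains no monochromatic $P_n$.
\end{lemma}

We derive this from two claims, whose proofs appear in the next subsection.

\begin{claim}\label{claim:jump}
A jump of color $c$ increases $x_c$ by more than $(t+1)s$.
\end{claim}

\begin{claim}\label{claim:twins}
A monochromatic monotone path in $G^+$ without jumps has at most $(t+1)s$ twin edges.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lemma:nopath}]
Consider a monotone path in color $c$ with $L$ edges, of which $j$ are jumps. By Claim~\ref{claim:twins}, it has at most $(j+1)(t+1)s$ twin edges. Every other edge increases $x_c$ by at least $1$, and by Claim~\ref{claim:jump} each jump increases it by at least $(t+1)s+1$. Therefore
\[
m-1\ge L-(j+1)(t+1)s+j(t+1)s,
\]
and so $L\le n-1$.
\end{proof}

Theorem~\ref{thm:lower} follows from Lemma~\ref{lemma:nopath} and~\eqref{eq:budget}.

\begin{proof}[Proof of Theorem~\ref{thm:comparisons}]
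Take $t=2$. Answer comparisons by Painter's strategy, reading color $1$ as ``the later number is larger'' and color $2$ as ``the later number is smaller.'' Suppose that an algorithm stops after at most $E_0$ comparisons and outputs positions $v_0<\dots<v_n$.

Rank the placed vertices by increasing $x_1$, then by decreasing $x_2$, and rank two vertices at the same point according to the color of their bag. Insert each unplaced vertex anywhere within its slab. By (R1)--(R4), every ranking obtained in this way agrees with all the colors of $G^+$. Hence it defines a sequence that is consistent with all the answers given.

If every pair $v_{i-1}v_i$ is an edge of $G^+$, then by Lemma~\ref{lemma:nopath} these edges do not all have the same color, and the output is not monotone. Otherwise, some $v_{i-1}$ and $v_i$ lie in the same slab, and at least one of them is unplaced. We can rank that vertex immediately above the other or immediately below it, with no change to the order of any other pair. Since $n\ge2$, the output fails to be monotone for at least one of these two sequences.

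For the last statement of the theorem, take $n=\lceil\sqrt N\rceil-1$, so that $n^2<N\le n^2+2n+1$.
\end{proof}

\subsection{Proofs of technical claims}

\begin{proof}[Proof of Claim~\ref{claim:jump}]
If the jump has color $c<t$, then $i'_c\ge i_c+\gamma$, so $x'_c-x_c>(\gamma-1)s=(t+1)s$.

Suppose that it has color $t$. Then $i'_c-i_c<\gamma$ for every $c<t$, and hence $x'_c-x_c<\gamma s$ for every $c<t$. Also, $i'_c=i_c$ for $c<e$ and $i'_e\le i_e-1$, so
\[
\sum_{c<t}\beta_c(i'_c-i_c)\le-\beta_e+\gamma(t-2)\frac{\beta_e}{2\gamma t}=-\Bigl(\frac12+\frac1t\Bigr)\beta_e\le-\gamma t-2\gamma.
\]
Since $\tau(\mathbf x')\ge\tau(\mathbf x)$, we conclude that
\[
x'_t-x_t>(\gamma t+2\gamma)s-t\gamma s=2\gamma s>(t+1)s. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:twins}]
Let $c$ be the color of the path. Since there are no jumps, the prefix $(i_1,\dots,i_{c-1})$ is constant along it. Twin edges join placed vertices, and at most two vertices are placed at a point. Thus no two twin edges are adjacent on the path, and $x_c$ strictly increases between any two of them.

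\textbf{Case 1:} $c<t$.

Each twin edge lies at a point with $x_c=si_c$, where $(i_1,\dots,i_c)$ is saturated. The prefix $(i_1,\dots,i_{c-1})$ has at most $s$ saturated extensions by one term. So there are at most $s$ possible values of $x_c$, and at most $s$ twin edges.

\textbf{Case 2:} $c=t$.

The path stays in one tube. By (R3), none of $x_1,\dots,x_{t-1}$ increases along it, so the vector $(x_1,\dots,x_{t-1})$ changes at most $(t-1)(s-1)$ times.

List the bags of color $t$ in this tube by time. There are at most $s^2$ of them, and the twin edges of the path never move backward in the list. Consider two successive twin edges with the same vector $(x_1,\dots,x_{t-1})$. They have different values of $x_t$, so they lie in different bags, and these bags use the same value of $p$. The two bags are then at least $s/2$ positions apart in the list. This can happen at most $2s$ times. Altogether, the number of twin edges is at most
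\[
1+(t-1)(s-1)+2s\le(t+1)s. \qedhere
\]
\end{proof}

\section{Conclusion}

We have determined the order of $r_o^*(P_n;t)$ for every fixed $t$, but not the order of $r_o(P_n,P_n)$. The bounds now stand at
\[
\Omega(n^2)\le r_o(P_n,P_n)\le O\bigl(n^2(\log n)^{1-c}\bigr).
\]
We did not optimize $c$, and the value given by our proof is only about $10^{-9}$. The main remaining question is whether $O(n^2)$ turns suffice. This is open even for comparisons in a long sequence.

Our results also restrict where the behavior of the game changes. It lasts $\Theta(n^2\log n)$ turns on $n^2+n^{3/2}$ vertices, and $o(n^2\log n)$ turns on $N$ vertices whenever $N/n^2\to\infty$. We do not know what happens on $(1+\varepsilon)n^2$ vertices for a fixed $\varepsilon>0$.

Finally, Theorem~\ref{thm:upper} uses two colors in an essential way, because the entrance test decides with only two edges whether a vertex can be released. We have no analogue of this test for three or more colors. Is $r_o(P_n;t)=o(n^t\log n)$ for every fixed $t\ge3$?

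\end{document}
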